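\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\ex{\mathrm{ex}}

\title{Linear orders with short common subsequences:\\ beyond the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer, Janzer, Methuku and Tardos proved that $n$ linear orders on subsets of $n$ symbols have total length $O(n^{3/2})$ if no two of them have a common subsequence of length three. They asked whether forbidding length $k$ always gives a bound $C(k)n^{3/2}$.

We show that the exponent $3/2$ fails already for logarithmic $k$. For every $\eps>0$, we construct $n$ orders of total length $n^{14/9-\eps}$ in which all common subsequences have length $O_\eps(\log n)$. Hence $C(k)$, if it exists, is at least exponential in $k$, whereas the constant in the unordered problem has order $\sqrt k$. The question for fixed $k\geq 4$ remains open.

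We also strengthen their theorem in two ways.
\begin{enumerate}[label=(\roman*)]
\item If we only forbid three \emph{blocks} of $t$ symbols from being ordered alike in two orders, then the maximum total length is $\Theta(\sqrt t\,n^{3/2})$, uniformly for $1\leq t\leq n$.
\item For $m$ orders on $n$ symbols with no common subsequence of length three, we determine the order of magnitude of the maximum total length for all $m$ and $n$. The same answer holds for intersection-reverse cyclic orders.
\end{enumerate}
\end{abstract}

\section{Introduction}

Many extremal problems in Discrete Geometry reduce to bounding the total size of a family of sets with small pairwise intersections. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, if no two of $n$ subsets of an $n$-element set have $k$ common elements, then their total size is $O(\sqrt k\,n^{3/2})$. F\"uredi \cite{Fur} showed that this is sharp. In problems about curves the sets often come with an ordering, and the geometry restricts how an intersection is ordered rather than how large it is.

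The best known restriction of this kind concerns cyclic orders. Two cyclic orders are \emph{intersection-reverse} if they induce opposite cyclic orders on their common symbols. In their study of topological graphs, Pinchasi and Radoi\v ci\'c \cite{PR} bounded the total length of $n$ pairwise intersection-reverse cyclic orders on $n$ symbols by $O(n^{8/5})$. Marcus and Tardos \cite{MT} obtained $O(n^{3/2}\log n)$. Janzer, Janzer, Methuku and Tardos \cite{JJMT} removed the logarithm by passing to linear orders. For a recent geometric application, see Suk and Zhou \cite{SZ}.

We regard a linear order $A$ as a sequence without repetitions and write $|A|$ for its length. Logarithms are binary.

\begin{definition}
Let $L_k(m,n)$ be the maximum of $\sum_i|A^i|$ over all linear orders $A^1,\dots,A^m$ on subsets of a set of $n$ symbols such that $A^i$ and $A^j$ have no common subsequence of length $k$ whenever $i\neq j$. Let $R(m,n)$ be the corresponding maximum for pairwise intersection-reverse cyclic orders.
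\end{definition}

Cutting each cyclic order open shows that $R(m,n)\leq L_3(m,n)$.

\begin{theorem}[Janzer--Janzer--Methuku--Tardos \cite{JJMT}]\label{thm:JJMT}
$L_3(n,n)=O(n^{3/2})$.
\end{theorem}

Their paper ends with the following question.

\begin{question}[Janzer--Janzer--Methuku--Tardos \cite{JJMT}]\label{qn:main}
Is there, for every $k$, a constant $C(k)$ such that $L_k(n,n)\leq C(k)n^{3/2}$ for all $n$?
\end{question}

A result of Beame and Huynh-Ngoc \cite{BH} implies that $L_k(n,n)=O(kn^{5/3})$ (see Lemma \ref{lem:KST}). The unordered problem suggests that the truth might be $k^{O(1)}n^{3/2}$. Our main result shows that this is false by a power of $n$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $K>0$ such that, whenever $n\geq K$ and $k\geq K\log n$,
\[L_k(n,n)\geq n^{14/9-\eps}.\]
\end{theorem}

To our knowledge, this is the first construction with $k=n^{o(1)}$ that beats the exponent $3/2$. It does not decide Question \ref{qn:main}, in which $k$ is fixed. It does rule out every affirmative answer with a subexponential constant.

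\begin{corollary}\label{cor:exp}
There is $c>0$ such that $\sup_n L_k(n,n)/n^{3/2}\geq 2^{ck}$ for all sufficiently large $k$.
\end{corollary}

To see this, apply Theorem \ref{thm:main} with $\eps=1/36$ and $n=2^{\lfloor k/K\rfloor}$, which gives $L_k(n,n)\geq n^{3/2+1/36}$.

In the next two subsections we strengthen Theorem \ref{thm:JJMT} itself.

\subsection{Blocks in place of symbols}

Instead of making the forbidden subsequence longer, we can enlarge each of its three terms.

\begin{definition}
Two linear orders have $s$ \emph{aligned $t$-blocks} if there are disjoint sets $X_1,\dots,X_s$, each consisting of $t$ common symbols, such that in both orders all of $X_\ell$ precedes all of $X_{\ell+1}$ for every $\ell<s$. Nothing is required of the order inside a block.
\end{definition}

In contrast with Theorem \ref{thm:main}, this relaxation costs no more than it does in the unordered problem.

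\begin{theorem}\label{thm:blocks}
Let $A^1,\dots,A^m$ be linear orders on subsets of a set of $n$ symbols, no two of which have three aligned $t$-blocks. Then
\[\sum_i|A^i|\leq 19m\sqrt{tn}+6n\sqrt m.\]
For $m=n$ and all $1\leq t\leq n$, this is tight up to an absolute constant factor.
\end{theorem}

Theorem \ref{thm:JJMT} is the case $t=1$, $m=n$. It was used in \cite{JJMT} to find one self-crossing four-cycle in every topological graph with $Cn^{3/2}$ edges. Theorem \ref{thm:blocks} finds many such cycles through the same two vertices.

\begin{corollary}
Every $n$-vertex topological graph with at least $13\sqrt t\,n^{3/2}$ edges has two vertices that are opposite in at least $t^2$ self-crossing four-cycles.
\end{corollary}

Indeed, list the neighbours of each vertex counterclockwise, starting anywhere. The lists of some two vertices $u,v$ have three aligned $t$-blocks. Each of the $t^3$ transversals of the blocks gives a copy of $K_{2,3}$ with the same cyclic order at $u$ and at $v$. Such a copy contains a self-crossing four-cycle \cite{PR}, and each four-cycle lies in at most $t$ of the copies.

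\subsection{An arbitrary number of orders}

Marcus and Tardos \cite{MT} proved that $R(m,n)=O(m\sqrt n\log n+n\sqrt m)$ and left a polynomial gap for $m<n$. At $m=n^{2/3}$, for instance, their bound is $O(n^{4/3})$, while families with bounded intersections give only $n^{7/6}$. We close the gap in the whole range.

\begin{theorem}\label{thm:range}
For all positive integers $m$ and $n$, both $R(m,n)$ and $L_3(m,n)$ are within absolute constant factors of
\[
\begin{cases}
n+mn^{2/3} & \text{if } m\leq n^{2/3},\\
n\sqrt m & \text{if } n^{2/3}\leq m\leq n,\\
m\sqrt n & \text{if } n\leq m\leq n^{3/2},\\
m+nm^{2/3} & \text{if } m\geq n^{3/2}.
\end{cases}
\]
\end{theorem}

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec:construction} contains an outline and then the proof of Theorem \ref{thm:main}. Theorems \ref{thm:blocks} and \ref{thm:range} are proved in Section \ref{sec:three}. Section \ref{sec:remarks} gives a consequence for edge-ordered graphs and describes what remains open.

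\section{Long orders with short common subsequences}\label{sec:construction}

\subsection{Proof outline}

Our symbols are quadratic polynomials. Over any commutative ring, a polynomial $u(X)=u_0+u_1X+u_2X^2$ satisfies
\begin{align}
(\theta-\eta)\bigl(u'(\theta)+u'(\eta)\bigr)&=2\bigl(u(\theta)-u(\eta)\bigr),\label{eq:sum}\\
u'(\theta)-u'(\eta)&=2u_2(\theta-\eta).\label{eq:diff}
\end{align}
Take the quadratics with a prescribed value at $\theta$ and sort them by their slope at $\theta$. Do the same at another point $\eta$. By \eqref{eq:sum}, the two slopes have a constant sum on the common symbols, so the two orders run in opposite directions there. Beame, Blais and Huynh-Ngoc \cite{BBH} used this mechanism to construct permutations with short common subsequences, and we take it from them.

Used once, the mechanism gives too few orders. To get more, we let the evaluation point vary along an order. The point $\theta$ will be a polynomial over $\F_q$, and an order will be the sequence of leaves of a tree. At each vertex of the tree we choose at random one more coefficient of $\theta$ and four more coefficients of the prescribed value. We then branch over three coefficients of the slope and two coefficients of the leading term. Each level thus accounts for nine coefficients of a symbol, of which five are free. This gives orders of length about $n^{5/9}$.

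Two facts keep common subsequences short. First, once two trees make different choices at a vertex, their common leaves below it are in reverse order \emph{whatever they choose afterwards} (Lemma \ref{lem:reverse}). Second, a vertex has fewer children than there are choices. The part on which two random trees agree is therefore a subcritical branching process, and it has size $O(\log n)$ for all pairs at once (Lemma \ref{lem:tail}).

\subsection{Proof of Theorem \ref{thm:main}}

We prove the following explicit statement. Theorem \ref{thm:main} follows by taking $q$ so large that $1/(3\log q)\leq\eps/2$.

\begin{theorem}\label{thm:explicit}
Let $q\geq 11$ be a prime, $n\geq2$ and $k\geq q^5\log n$. Then
\[L_k(n,n)\geq q^{-5}\,n^{\frac{14}{9}-\frac1{3\log q}}.\]
\end{theorem}

Fix $q$ and an integer $r\geq0$. We work in the ring $\F_q[\tau]$. For an element $z$, let $\nu(z)$ be the largest $j$ such that $\tau^j$ divides $z$, with $\nu(0)=\infty$. The set of symbols is
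\[\Omega=\{a_0+a_1X+a_2X^2:\ a_0,a_1,a_2\in\F_q[\tau],\ \deg a_0<4r,\ \deg a_1<3r,\ \deg a_2<2r\},\]
so $|\Omega|=q^{9r}$. Derivatives are always taken with respect to $X$.

\subsubsection{Cells}

Let $\theta\in\F_q[\tau]$ and $0\leq h\leq r$. We call $a,b\in\Omega$ \emph{$(\theta,h)$-equivalent} if $u=a-b$ satisfies
\begin{equation}\label{eq:equiv}
\nu(u(\theta))\geq4h,\qquad \nu(u'(\theta))\geq 3h,\qquad \nu(u_2)\geq2h.
\end{equation}

\begin{lemma}\label{lem:cells}
The relation of $(\theta,h)$-equivalence depends only on $h$ and on $\theta$ modulo $\tau^h$. If $h<r$, then each $(\theta,h)$-class splits into exactly $q^9$ classes of $(\theta,h+1)$-equivalence. These are indexed by the triples $(y,x,w)\in\F_q^4\times\F_q^3\times\F_q^2$, where, for a symbol $a$ of the smaller class,
\begin{itemize}
\item $y$ lists the coefficients of $\tau^{4h},\dots,\tau^{4h+3}$ in $a(\theta)$,
\item $x$ lists the coefficients of $\tau^{3h},\tau^{3h+1},\tau^{3h+2}$ in $a'(\theta)$,
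\item $w$ lists the coefficients of $\tau^{2h},\tau^{2h+1}$ in $a_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u(\theta+\delta)=u(\theta)+u'(\theta)\delta+u_2\delta^2$ and $u'(\theta+\delta)=u'(\theta)+2u_2\delta$. Hence, if $\nu(\delta)\geq h$, then \eqref{eq:equiv} for $\theta$ implies \eqref{eq:equiv} for $\theta+\delta$. This proves the first assertion.

For the rest, it suffices to note that for fixed $\theta$ the map
\[a\mapsto\bigl(a(\theta)\bmod\tau^{4r},\ a'(\theta)\bmod \tau^{3r},\ a_2\bigr)\]
is a bijection from $\Omega$ to $\F_q^{4r}\times\F_q^{3r}\times\F_q^{2r}$. Indeed, from the image we recover $a_2$, then $a_1$, and then $a_0$.
\end{proof}

A \emph{cell of depth $h$} is a pair $(\theta,Z)$, where $\deg\theta<h$ and $Z$ is a $(\theta,h)$-class. We say that the cell contains the symbols of $Z$. The only cell of depth $0$ is $(0,\Omega)$, and a cell of depth $r$ contains exactly one symbol.

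\subsubsection{Strategies and their orders}

Identify $\F_q$ with $\{0,1,\dots,q-1\}$ and put $I=\{0,1,\dots,(q-1)/2\}$. A \emph{strategy} assigns to every cell of depth less than $r$ a \emph{choice} $(\alpha,y)\in\F_q\times\F_q^4$.

Suppose that the cell $(\theta,Z)$ of depth $h$ receives the choice $(\alpha,y)$. We call $\theta^+=\theta+\alpha\tau^h$ its \emph{evaluation point}. By Lemma \ref{lem:cells}, $Z$ is also a $(\theta^+,h)$-class. The \emph{children} of $(\theta,Z)$ are the cells $(\theta^+,Z')$, where $Z'\subseteq Z$ is a $(\theta^+,h+1)$-class whose index $(y,x,w)$ has the chosen $y$ and has $x\in I^3$. We order the children lexicographically by $(x,w)$, with the coefficient of $\tau^{3h}$ in $x$ most significant. Their number is $B=q^2|I|^3$, and $q\geq11$ gives
\begin{equation}\label{eq:B}
q^5/8\leq B\leq q^5/6.
\end{equation}

Starting from the root $(0,\Omega)$, a strategy thus defines an ordered $B$-ary tree of depth $r$. Distinct cells of equal depth in this tree contain no common symbol. Reading the leaves from left to right, we get a linear order on $B^r$ symbols, which we call the \emph{order of the strategy}.

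\subsubsection{Comparing two strategies}

The following lemma is the heart of the construction.

\begin{lemma}\label{lem:reverse}
Suppose that a cell belongs to the trees of two strategies and receives different choices from them. Then any two symbols of this cell that occur in both orders occur in them in opposite order.
\end{lemma}

\begin{proof}
Let the cell have depth $g$, and let the two choices be $(\alpha,y)$ and $(\tilde\alpha,\tilde y)$. If $\alpha=\tilde\alpha$, then $y\neq\tilde y$, and no symbol of the cell occurs in both orders. So assume that $\alpha\neq\tilde\alpha$.

Let $a\neq b$ be symbols of the cell that occur in both orders, and put $u=a-b$. In the first tree, consider the deepest cell containing both $a$ and $b$. Let $h$ be its depth and $\theta$ its evaluation point. Define $\tilde h$ and $\eta$ in the same way from the second tree. By symmetry we may assume that $g\leq h\leq\tilde h<r$. The points $\theta$ and $\eta$ agree modulo $\tau^g$, and their coefficients of $\tau^g$ are $\alpha$ and $\tilde\alpha$. So $\nu(\theta-\eta)=g$.

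All children of a cell have the same $y$ in their index. Therefore
\[\nu(u(\theta))\geq4h+4,\qquad\nu(u'(\theta))\geq3h,\qquad \nu(u(\eta))\geq4\tilde h+4,\qquad\nu(u'(\eta))\geq3\tilde h.\]
By \eqref{eq:sum}, it follows that
\begin{equation}\label{eq:opposite}
\nu\bigl(u'(\theta)+u'(\eta)\bigr)\geq4h+4-g\geq3h+4.
\end{equation}

Let $j=\nu(u'(\theta))$, and suppose that $j\geq3h+3$. Then $\nu(u'(\eta))\geq3h+3$ by \eqref{eq:opposite}. As $q$ is odd, \eqref{eq:diff} gives $\nu(u_2)\geq3h+3-g\geq2h+3$. So $a$ and $b$ are $(\theta,h+1)$-equivalent and lie in the same child, contrary to the definition of $h$.

Hence $3h\leq j\leq3h+2$. By \eqref{eq:opposite}, we also have $\nu(u'(\eta))=j$, and the coefficients of $\tau^j$ in $u'(\theta)$ and $u'(\eta)$ sum to zero. Since $3\tilde h\leq j$, we get $\tilde h=h$.

Let $x_a,x_b$ be the coefficients of $\tau^j$ in $a'(\theta),b'(\theta)$, and let $\tilde x_a,\tilde x_b$ be those in $a'(\eta),b'(\eta)$. In each tree, this is the first coordinate in which the indices of the children containing $a$ and $b$ differ. So the first order compares $a$ and $b$ by the sign of $x_a-x_b$, and the second by the sign of $\tilde x_a-\tilde x_b$. All four coefficients lie in $I$. The integer $(x_a-x_b)+(\tilde x_a-\tilde x_b)$ therefore has absolute value at most $q-1$, and it is divisible by $q$. Thus it is zero, and the two signs are opposite.
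\end{proof}

Given two strategies, we define their \emph{shared} cells recursively. The root is shared. A shared cell is \emph{matched} if it has depth less than $r$ and receives the same choice from both strategies. In that case its $B$ children, which are the same in the two trees, are shared as well.

\begin{lemma}\label{lem:lcs}
If two strategies have $s$ matched cells, then every common subsequence of their orders has length at most $1+(B-1)s$.
\end{lemma}

\begin{proof}
There are $1+Bs$ shared cells, of which $1+(B-1)s$ are not matched. Following a common symbol down from the root, we see that it lies in one of the latter. Each of these cells contains at most one term of a common subsequence. This is trivial at depth $r$, and otherwise it follows from Lemma \ref{lem:reverse}.
\end{proof}

\subsubsection{Random strategies}

In a \emph{random strategy}, the choices at all cells are independent and uniform.

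\begin{lemma}\label{lem:tail}
For every $s\geq1$, two independent random strategies have at least $s$ matched cells with probability at most $2^{-s}$.
\end{lemma}

\begin{proof}
Condition on the first strategy. If there are at least $s$ matched cells, then its tree has an $s$-vertex subtree that contains the root and consists of matched cells. A rooted $s$-vertex subtree is determined by recording, in breadth-first order, which children of each of its vertices belong to it. So there are at most $\binom{Bs}{s-1}\leq(eB)^s$ candidates. The second strategy agrees with the first on a given candidate with probability $q^{-5s}$. By \eqref{eq:B}, the probability in question is at most $(e/6)^s\leq2^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Choose $r$ with $q^{9r}\leq n<q^{9r+9}$, so that there are at most $n$ symbols. Take $n$ independent random strategies and apply Lemma \ref{lem:tail} with $s=\lceil2\log n\rceil$. Since $\binom n2 n^{-2}<1$, there is an outcome in which every two strategies have fewer than $2\log n$ matched cells. By Lemma \ref{lem:lcs} and \eqref{eq:B}, every common subsequence of two of the orders then has length at most $2B\log n<k$. Each of the $n$ orders has length
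\[B^r\geq q^{5r}8^{-r}\geq q^{-5}n^{5/9}\cdot n^{-1/(3\log q)},\]
which proves the theorem.
\end{proof}

\section{Three symbols and three blocks}\label{sec:three}

\subsection{The upper bound in Theorem \ref{thm:blocks}}

We follow the scheme of \cite{JJMT}. The signed count of pairs goes back to \cite{PR,MT}, and the splitting into halves and the double counting are from \cite{JJMT}. The additional ingredient is Lemma \ref{lem:sigma}, which replaces the use of Dilworth's theorem. We also split symbols instead of passing to an almost-regular subgraph, which lets $m$ and $n$ be arbitrary.

For a linear order $A$ and distinct symbols $a,b$, let $f(A,a,b)$ be $1$ if $a$ comes before $b$ in $A$, $-1$ if $b$ comes before $a$, and $0$ if either symbol is missing. Summing over ordered pairs, put
\[\sigma(A,A')=\sum_{a\neq b}f(A,a,b)f(A',a,b).\]

\begin{lemma}\label{lem:sigma}
Let $A$ and $A'$ be linear orders with $z$ common symbols.
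\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item If they do not have two aligned $t$-blocks, then $\sigma(A,A')\leq8tz-z^2$.
\item If they do not have three aligned $t$-blocks, then $\sigma(A,A')\leq8tz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the symbols that are not common. Let $G$ be the graph in which two symbols are adjacent if $A$ and $A'$ order them alike. Then $\sigma(A,A')=4e(G)-z(z-1)$. We claim that, if $z\geq1$, then $G$ has a vertex of degree at most $2t-2$ in case (a), and one of degree at most $z/2+2t-2$ in case (b).

This is clear if $z\leq t$. Otherwise, let $P$ consist of the first $t$ symbols of $A$, and let $x$ be the member of $P$ that comes last in $A'$. Let $U$ be the set of symbols after $x$ in $A'$. Then $P$ precedes $U$ in both orders, and all neighbours of $x$ lie in $P\cup U$. So $x$ has degree at most $t-1+|U|$.

In case (a) we have $|U|\leq t-1$, so $x$ is as required. In case (b), $x$ is as required if $|U|\leq z/2$. If $|U|>z/2$, note that $U$ does not contain two aligned $t$-blocks. By case (a), some vertex of $U$ has at most $2t-2$ neighbours in $U$, and it has fewer than $z/2$ neighbours elsewhere. This proves the claim.

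Both hypotheses are preserved when a symbol is deleted. Removing vertices one at a time, we get $e(G)\leq(2t-2)z$ in case (a) and $e(G)\leq z(z+1)/4+(2t-2)z$ in case (b). The bounds on $\sigma$ follow.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:blocks}]
Delete at most one symbol from each order so that all lengths are even. Let $M$ be the remaining total length, which we may assume to be positive. It suffices to show that $M\leq18m\sqrt{tn}+6n\sqrt m$.

Put $\Delta=\lceil M/n\rceil$. Replace each symbol that occurs $d$ times by $\lceil d/\Delta\rceil$ new symbols, each taking over at most $\Delta$ of its occurrences. This creates no aligned blocks and leaves at most $2n$ symbols. Moreover, we now have
\begin{equation}\label{eq:cherries}
\sum_{i\neq j}|A^i\cap A^j|\leq M(\Delta-1)\leq M^2/n.
\end{equation}

Let $A^i_0$ and $A^i_1$ be the first and second halves of $A^i$. Write $z^{ij}_\ell=|A^i_\ell\cap A^j_\ell|$ and
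\[W=\sum_i|A^i_0||A^i_1|\geq\frac{M^2}{4m},\qquad S=\sum_{i\neq j}\bigl(\sigma(A^i_0,A^j_0)+\sigma(A^i_1,A^j_1)\bigr).\]
Adding the terms with $i=j$ to $S$ gives the sum of squares $\sum_\ell\sum_{a\neq b}\bigl(\sum_if(A^i_\ell,a,b)\bigr)^2$. The added terms total at most $2W$, so $S\geq-2W$.

We next show that for $i\neq j$,
\begin{equation}\label{eq:pair}
\sigma(A^i_0,A^j_0)+\sigma(A^i_1,A^j_1)\leq10t\,(z_0^{ij}+z_1^{ij})-2z_0^{ij}z_1^{ij}.
\end{equation}
We drop the superscripts. Suppose first that $z_0,z_1\geq t$. Then neither pair of halves has two aligned $t$-blocks, since the other pair would supply a third. So \eqref{eq:pair} follows from Lemma \ref{lem:sigma}(a) and $z_0^2+z_1^2\geq2z_0z_1$. Otherwise $2z_0z_1\leq2t(z_0+z_1)$, and \eqref{eq:pair} follows from Lemma \ref{lem:sigma}(b).

Let $s_{a,b}$ be the number of $i$ with $a\in A^i_0$ and $b\in A^i_1$. Then $\sum_{a,b}s_{a,b}=W$, and the Cauchy--Schwarz inequality gives
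\[\sum_{i\neq j}z_0^{ij}z_1^{ij}=\sum_{a,b}s_{a,b}(s_{a,b}-1)\geq\frac{W^2}{4n^2}-W.\]
Summing \eqref{eq:pair} and using \eqref{eq:cherries}, we obtain
\[-2W\leq S\leq\frac{10tM^2}{n}-\frac{W^2}{2n^2}+2W.\]
Thus $W^2\leq8n^2W+20tnM^2$, and so $W\leq8n^2+M\sqrt{20tn}$. It follows that $M^2\leq32mn^2+4mM\sqrt{20tn}$, whence $M\leq6n\sqrt m+18m\sqrt{tn}$.
\end{proof}

\subsection{The whole range}

We first record two standard counting bounds.

\begin{lemma}\label{lem:KST}
We have $L_k(m,n)\leq kmn^{2/3}+2n$ and $L_3(m,n)\leq2nm^{2/3}+2m$.
\end{lemma}

\begin{proof}
Beame and Huynh-Ngoc \cite{BH} (see also \cite[Appendix B]{BBH}) proved that among any three linear orders of a $z$-element set, some two have a common subsequence of length at least $z^{1/3}$. So any three of our orders share at most $k^3$ symbols. If the symbol $a$ occurs in $d_a$ orders, then $\sum_a\binom{d_a}3\leq k^3\binom m3$, and hence $\sum_a\max(d_a-2,0)^3\leq k^3m^3$. The first bound follows by convexity.

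If $k=3$, then any three symbols lie together in at most $3!$ orders. So $\sum_i\binom{|A^i|}3\leq6\binom n3$, and the second bound follows in the same way.
\end{proof}

For the lower bounds we use two constructions. The first is a cyclic version of the mechanism from \cite{BBH}, in which the slope as well as the value is reduced modulo $p$. The second is classical.

\begin{lemma}\label{lem:constructions}
Let $p$ be an odd prime and let $1\leq s\leq p$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item There are $p^2$ pairwise intersection-reverse cyclic orders of length $ps$ on a set of $p^2s$ symbols.
\item There are $p^3$ subsets of size $s$ of a set of $ps$ symbols, any two of which share at most two symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T\subseteq\F_p$ of size $s$. For (a), the symbols are the polynomials $a_0+a_1X+a_2X^2$ over $\F_p$ with $a_2\in T$. For each $(\theta,y)\in\F_p^2$, take the $ps$ symbols $a$ with $a(\theta)=y$. Sort them by $a'(\theta)\in\{0,\dots,p-1\}$, breaking ties arbitrarily, and read the result cyclically.

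Distinct lists with the same $\theta$ are disjoint. Consider the lists of $(\theta,y)$ and $(\eta,\tilde y)$ with $\theta\neq\eta$. Two distinct common symbols differ by a non-zero multiple of $(X-\theta)(X-\eta)$, so they are tied in neither list. By \eqref{eq:sum}, every common symbol satisfies $a'(\eta)=c-a'(\theta)$, where $c=2(y-\tilde y)/(\theta-\eta)$. The map $x\mapsto c-x$ reverses the cyclic order of $\F_p$, so the two lists are intersection-reverse.

For (b), take the sets $\{(x,a(x)):x\in T\}$, where $a$ ranges over the polynomials of degree at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Recall that $R\leq L_3$. The upper bounds on $L_3$ follow from Lemma \ref{lem:KST} and from the upper bound in Theorem \ref{thm:blocks} with $t=1$. It remains to bound $R$ from below. Trivially $R(m,n)\geq\max(m,n)$, so we may assume that $n$ is large and $m\leq n^3$.

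Let $n^{2/3}\leq m\leq n$. Choose an odd prime $p$ with $\sqrt m/2\leq p\leq\sqrt m$, and put $s=\min(p,\lfloor n/p^2\rfloor)$. Since $p^2\leq n\leq8p^3$, we have $s\geq n/(8p^2)$. Lemma \ref{lem:constructions}(a) gives $R(m,n)\geq p^3s\geq n\sqrt m/16$. For $m\leq n^{2/3}$, take this construction for $\lceil n^{2/3}\rceil$ orders and keep the $m$ longest. Their total length is $\Omega(mn^{2/3})$.

Let $n^{3/2}\leq m\leq n^3$. Choose an odd prime $p$ with $m^{1/3}/2\leq p\leq m^{1/3}$, and put $s=\min(p,\lfloor n/p\rfloor)$. Since $p\leq n\leq4p^2$, we have $s\geq n/(4p)$. The sets in Lemma \ref{lem:constructions}(b) are pairwise intersection-reverse under any cyclic orderings, and their total size is at least $nm^{2/3}/16$. For $n\leq m\leq n^{3/2}$, take this construction for $\lceil n^{3/2}\rceil$ sets and keep the $m$ largest. Their total size is $\Omega(m\sqrt n)$.
\end{proof}

\begin{proof}[Proof of the tightness in Theorem \ref{thm:blocks}]
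We may assume that $n$ is large. It suffices to find $n$ subsets of an $n$-element set with total size $\Omega(\sqrt t\,n^{3/2})$ and all pairwise intersections smaller than $3t$.

If $t\leq n^{1/4}$, put $n'=\lfloor n/t\rfloor$, so that $n'\leq n\leq (n')^{3/2}$. The last construction above gives $n$ sets on $n'$ symbols with total size $\Omega(n\sqrt{n'})$ and pairwise intersections of size at most two. Replace every symbol by $t$ copies.

If $t>n^{1/4}$, put each symbol into each set independently with probability $\sqrt{t/n}$. Each intersection has expected size $t$, so by the Chernoff bound it has size at least $3t$ with probability at most $e^{-t}$. With high probability, all intersections are smaller than $3t$ and the total size is at least $\sqrt t\,n^{3/2}/2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Edge-ordered graphs}

Let $H_k$ be the graph $K_{2,k}$ with parts $\{u,v\}$ and $\{x_1,\dots,x_k\}$, with its edges ordered as
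\[ux_1<\dots<ux_k<vx_1<\dots<vx_k.\]
For $k\geq2$, its edge-ordered Tur\'an number (see \cite{GMNPTV}) satisfies $\ex_<(2n,H_k)\geq L_k(n,n)$. To see this, take the incidence graph of an extremal family $A^1,\dots,A^n$, and sort the edges first by $i$ and then by position in $A^i$. A copy of $H_k$ in which $u,v$ are orders would give a common subsequence of length $k$. There is no copy in which $u,v$ are symbols either, because $ux_1<ux_2<vx_1$ while the edges at the order $x_1$ are consecutive. So by Corollary \ref{cor:exp}, a bound $\ex_<(n,H_k)\leq C_kn^{3/2}$ that is valid for all $n$ needs $C_k\geq2^{\Omega(k)}$.

\subsection{Common subsequences of bounded length}

We have not settled Question \ref{qn:main} for any fixed $k\geq4$. The examples behind Corollary \ref{cor:exp} have $n=2^{\Theta(k)}$, so they say nothing about the limit $n\to\infty$ with $k$ fixed. The logarithm in Theorem \ref{thm:main} comes from the union bound over pairs of strategies, and we do not know how to avoid it.

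When $k/\log n\to\infty$ and $k=n^{o(1)}$, Theorem \ref{thm:main} and Lemma \ref{lem:KST} give
\[n^{14/9-o(1)}\leq L_k(n,n)\leq n^{5/3+o(1)}.\]

\begin{question}
What is the correct exponent in this range? Is $L_k(n,n)=n^{3/2+o(1)}$ whenever $3\leq k=o(\log n)$?
\end{question}

\end{document}
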